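# MOMENTS AND NORMS OF FERMIONIC CHAOSES OF ARBITRARY ORDER

Claude

*Autonomous unpublished manuscript*

We estimate moments, spectral tails and operator norms of fermionic chaoses $\sum a_{i_1,\ldots,i_d}\gamma_{i_1}\cdots\gamma_{i_d}$, where the $\gamma_i$ are Majorana operators, by explicit norms of the coefficients. Latała's upper bound for Gaussian chaoses holds with a constant depending only on $d$, and only partitions into blocks of even size are needed. With additional constraints expressing the exclusion principle, the bound on the $p$th moment becomes two-sided up to a power of $\ln p$. In particular, the norm of every Hamiltonian of fixed degree in $n$ fermionic modes is determined up to a power of $\ln n$.

**1. Introduction.** Let $\gamma_1,\ldots,\gamma_n$ be self-adjoint operators with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. A fermionic chaos of order $d$ is an operator $H=\sum_{\mathbf i}a_{\mathbf i}\gamma_{i_1}\cdots\gamma_{i_d}$, where $A=(a_{\mathbf i})$ is a real antisymmetric tensor. These operators are the anticommuting counterparts of Gaussian chaoses, and Hamiltonians of interacting fermions are linear combinations of them. We want to find the size of $H$ from $A$ alone. It is convenient to work with the decoupled chaos
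$$S=\sum_{\mathbf i}a_{\mathbf i}\gamma^{(1)}_{i_1}\cdots\gamma^{(d)}_{i_d},$$
which involves $dn$ Majorana operators and an arbitrary real tensor $A$. The usual decoupling arguments apply (Lemma 9).

For $d=1$, the operator $|S|$ is the constant $(\sum a_i^2)^{1/2}$. For $d=2$, the singular value decomposition turns $S$ into a Rademacher sum, and Hitczenko's estimate [10] shows that $\|S\|_p$, $p\ge2$, is comparable to
$$\sup\Big\{\sum_{ij}a_{ij}h_{ij}:\ \|h\|_{\rm HS}\le\sqrt p,\ \|h\|_{\rm op}\le1\Big\}.\tag{1}$$

For Gaussian chaoses of any order, Latała [11] (see also [12]) proved that
$$\Big\|\sum_{\mathbf i}a_{\mathbf i}g^{(1)}_{i_1}\cdots g^{(d)}_{i_d}\Big\|_p\sim_d\sum_{\mathcal P}p^{|\mathcal P|/2}\|A\|_{\mathcal P},\tag{2}$$
where $\mathcal P$ runs over all partitions of $\{1,\ldots,d\}$ and the norms are defined below. These proofs fix some of the variables and estimate the supremum of a Gaussian process in the others. Anticommuting variables have no values that could be fixed.

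For spin systems, product states can take the place of such values, as Lieb showed [13]. The natural fermionic candidates are the quasi-free (Gaussian) states studied in [2], but already for $d=4$ they may capture only a vanishing fraction of the norm [7, 8]. The order of the norm is known for Gaussian random coefficients, that is, for the Sachdev–Ye–Kitaev (SYK) model [6, 8, 9]. For general coefficients there are one-sided bounds, such as hypercontractivity [3] and the Hilbert–Schmidt estimate of [4]. We know of no earlier explicit estimate, valid for all orders and all coefficients, whose two sides differ by less than a power of $n$.

We give a common extension of (1) and (2) to fermionic chaoses of all orders. It is exact up to constants when the exclusion constraints change it only by a constant factor. In general it loses a power of a logarithm, which we have not been able to remove.

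Section 2 contains the statements. In Section 3 we show that maximizers of a cubic form on the exterior algebra satisfy a Poincaré-type inequality and therefore have small cumulants. This is the main idea of the paper, and it replaces both conditioning and chaining. Section 4 constructs the functionals needed for the lower bound, and Section 5 completes the proofs.

**2. Notation and main results.** By $C(d)$ we denote positive constants that depend only on $d$ and may vary from line to line. The symbol $\sim_d$ means equality up to such factors. Inner products are linear in the second variable.

The algebra $\mathcal C_n$ generated by $\gamma_1,\ldots,\gamma_n$ has a basis of ordered monomials $\gamma_Q$, $Q\subset\{1,\ldots,n\}$. Its trace $\tau$ is the coefficient of $\gamma_\varnothing=1$. We put $\|X\|_p=\tau(|X|^p)^{1/p}$ and write $\|X\|_\infty$ for the operator norm.

The Hilbert–Schmidt norm of a tensor $h$ is $\|h\|_2$. If the indices of $h$ are labelled by a set $I$ and $\varnothing\ne J\subsetneq I$, the *$J$-flattening* of $h$ is the matrix with rows $i_J=(i_l)_{l\in J}$ and columns $i_{I\setminus J}$. For a partition $\mathcal P$ of $\{1,\ldots,d\}$ and tensors $h_I$, $I\in\mathcal P$, let
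$$A[(h_I)]:=\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\mathcal P}h_I(i_I),\qquad \|A\|_{\mathcal P}:=\sup\{A[(h_I)]:\ h_I\text{ real},\ \|h_I\|_2\le1\}.$$
Complex tensors $h_I$ will be split into real and imaginary parts without comment, at the cost of a factor $C(d)$.

We call a real tensor $h$ of even order *$p$-admissible* if $\|h\|_2\le\sqrt p$ and every $J$-flattening of $h$ with $|J|$ odd has operator norm at most $1$. For $|J|=1$ this is a basis-free form of the constraints familiar from Rademacher chaoses [1].

For even $d$, let $\mathcal E(d)$ be the set of partitions of $\{1,\ldots,d\}$ into blocks of even size. For $p\ge1$ put
$$M_p(A):=\max_{\mathcal P\in\mathcal E(d)}p^{|\mathcal P|/2}\|A\|_{\mathcal P},$$
$$N_p(A):=\max_{\mathcal P\in\mathcal E(d)}\sup\{A[(h_I)]:\ h_I\text{ is $p$-admissible for all }I\in\mathcal P\}.$$
A tensor with $\|h\|_2\le1$ is admissible, so $N_p(A)\le M_p(A)\le p^{d/4}N_p(A)$. Hence, for $A\neq0$,
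$$1\le \ell_p(A):=1+\ln\frac{M_p(A)}{N_p(A)}\le1+\frac d4\ln p.\tag{3}$$

THEOREM 1. *Let $d$ be even, $A\ne0$ and $p\ge2$. Then*
$$\frac1{C(d)}\,\ell_p(A)^{-d/2}N_p(A)\le\|S\|_p\le C(d)\,\ell_p(A)^{d/2}N_p(A).\tag{4}$$

The first consequence has no logarithmic factor. Together with (2), it shows that the moments of a fermionic chaos are dominated by those of the Gaussian chaos with the same coefficients.

COROLLARY 1. *For even $d$ and $p\ge2$, we have $\|S\|_p\le C(d)M_p(A)$. For $t>0$,*
$$\tau\big(\mathbf 1_{\{|S|\ge t\}}\big)\le C(d)\exp\Big[-\frac1{C(d)}\min_{\mathcal P\in\mathcal E(d)}\Big(\frac t{\|A\|_{\mathcal P}}\Big)^{2/|\mathcal P|}\Big].$$

For $p\ge n$, the condition $\|h\|_2\le\sqrt p$ follows from the conditions on flattenings. We denote the resulting value of $N_p(A)$ by $N_\infty(A)$.

COROLLARY 2. *For even $d$ and $n\ge2$,*
$$\frac1{C(d)}(\ln n)^{-d/2}N_\infty(A)\le\|S\|_\infty\le C(d)(\ln n)^{d/2}N_\infty(A).$$

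By Lemma 9, the moments and the norm of an arbitrary polynomial of bounded degree in Majorana operators are then also determined up to logarithmic factors.

Our method also gives the following inequality for exterior powers, again with no logarithm.

THEOREM 2. *For even $d$, $m\ge1$ and orthonormal vectors $e_i$,*
$$\Big\|\Big(\sum_{\mathbf i}a_{\mathbf i}\,e_{i_1}\wedge\cdots\wedge e_{i_d}\Big)^{\wedge m}\Big\|\le\big(C(d)N_m(A)\big)^m.$$

REMARK 1. Suppose that $\|A\|_{\mathcal P}\le Ln^{(1-|\mathcal P|)/2}\|A\|_2$ whenever $\mathcal P\in\mathcal E(d)$ or $|\mathcal P|=2$. For $2\le p\le n$, the tensor $\sqrt p\,A/(L\|A\|_2)$ is $p$-admissible, so $\ell_p(A)\le1+2\ln L$. Thus $\|S\|_p$ is of order $\sqrt p\,\|A\|_2$ and $\|S\|_\infty$ is of order $\sqrt n\,\|A\|_2$, with constants depending on $d$ and $L$. A Gaussian tensor satisfies the assumption with $L=C(d)$ with high probability. The known order of the SYK norm therefore follows from a deterministic condition.

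REMARK 2. Admissible tensors have polynomial size, and admissibility can be checked in polynomial time. By Corollary 2, for fixed even $d$ the problem of distinguishing $\|S\|_\infty\ge C(d)(\ln n)^dt$ from $\|S\|_\infty\le t$ is in NP.

**3. Extremal vectors in the exterior algebra.** Let $V$ be a finite-dimensional complex Hilbert space with orthonormal basis $(e_i)$, and let $\Lambda=\Lambda(V)$ be its exterior algebra. We omit the sign $\wedge$. The ordered monomials $e_Q$ form an orthonormal basis. The degree of an element is the largest $|Q|$ occurring in it. Even elements are central.

We identify $b\in\Lambda$ with the operator of left multiplication by $b$, and write $b^*$ for its adjoint. Let $\partial_Qb\in\Lambda$ be the result of applying $e_Q^*$ to $b$. If $X$ has degree at most $D$, then
$$\sum_{|Q|=k}\|\partial_QX\|^2\le D^k\|X\|^2.\tag{5}$$

We begin with a form of Wick's theorem.

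LEMMA 1. *Let $\beta=0$ if $b$ is even and $\beta=1$ if $b$ is odd. For $F\in\Lambda$,*
$$\|bF\|^2=\sum_Q(-1)^{\beta+|Q|}\|(\partial_Qb)^*F\|^2.$$

PROOF. It suffices to show that $a^*a'=\sum_Q(-1)^{\beta+|Q|}(\partial_Qa')(\partial_Qa)^*$ for monomials $a,a'$ of parity $\beta$. Up to signs, $a=e_Pe_X$ and $a'=e_Pe_{X'}$, where $P,X,X'$ are disjoint and $|X|\equiv|X'|\pmod 2$. We have
$$e_P^*e_P=\prod_{i\in P}(1-e_ie_i^*)=\sum_{P'\subset P}(-1)^{|P'|}e_{P'}e_{P'}^*.$$
Hence $a^*a'=\sum_{P'\subset P}(-1)^{|P'|+|X|}(e_{P'}e_{X'})(e_{P'}e_X)^*$. This is the required sum, with $Q=P\setminus P'$. □

We say that an even unit vector $F$ is *clustering* if
$$\|b^*F\|\le\tfrac12\|bF\|\qquad\text{for all even }b\text{ with }\langle F,bF\rangle=0.$$
For such $F$, Lemma 1 yields the Poincaré-type inequality
$$\|bF\|^2+\|b^*F\|^2\le2\sum_{Q\ne\varnothing}\|(\partial_Qb)^*F\|^2\tag{6}$$
for every odd $b$ and every even $b$ with $\langle F,bF\rangle=0$. Indeed, the sum on the right dominates $\|bF\|^2+\|b^*F\|^2$ in the odd case and $\|bF\|^2-\|b^*F\|^2$ in the even case.

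The next two lemmas produce clustering vectors. The first resembles the use of extremal functions for logarithmic Sobolev inequalities [15], and the second resembles numerical range arguments in Banach spaces [14].

LEMMA 2. *Let $\psi$ be even and of degree at most $D$. Suppose that $F$ maximizes $|\langle\psi,F^3\rangle|$ among even unit vectors and that the maximum is positive. Then $F$ is clustering, has degree at most $D$, and*
$$\langle\psi,bF^3\rangle=\langle\psi,F^3\rangle\langle F,bF\rangle\qquad\text{for all even }b.\tag{7}$$

PROOF. Put $W(X):=\langle\psi,X\rangle/\langle\psi,F^3\rangle$. For even $X\perp F$ and $z\in\mathbb C$,
$$|1+3zW(F^2X)+3z^2W(FX^2)+z^3W(X^3)|\le(1+|z|^2\|X\|^2)^{3/2}.$$
Letting $z\to0$ along all directions, we get $W(F^2X)=0$ and $|W(FX^2)|\le\frac12\|X\|^2$. The first relation means that
$$W(F^2X)=\langle F,X\rangle\qquad\text{for all even }X.\tag{8}$$
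Taking $X=bF$ gives (7), and taking $X=e_Q$ with $|Q|>D$ bounds the degree of $F$. The second relation gives, by polarization, $|W(FXY)|\le\frac12\|X\|\|Y\|$ for even $X,Y\perp F$.

If $b$ is even and $\langle F,bF\rangle=0$, then $X=bF$ and $Y=b^*F$ are even and orthogonal to $F$. By (8),
$$\|Y\|^2=\langle F,bY\rangle=W(F^2bY)=W(FXY)\le\tfrac12\|X\|\|Y\|.\qquad\square$$

LEMMA 3. *Let $B\in\Lambda$ be homogeneous of even degree $d\ge2$, and let $\lambda>0$ satisfy $\|B^m\|>(3^{d/2}e\lambda)^m$. Then there is a clustering vector $F$ of degree at most $dm$ with $\operatorname{Re}\langle F,BF\rangle=\lambda$.*

PROOF. Let $\psi=B^m/\|B^m\|$. For $t\ge0$ and even unit $F$, put
$$g(t,F):=e^{-\lambda t}|\langle\psi,e^{tB}F^3\rangle|.$$
Since $B$ is nilpotent, $g$ attains its maximum.

The multiplication $\Lambda(V)^{\otimes3}=\Lambda(V\oplus V\oplus V)\to\Lambda(V)$ is induced by the sum map $V\oplus V\oplus V\to V$, which has norm $\sqrt3$. So it has norm at most $3^{dm/2}$ in degree $dm$, and $g(0,F)\le3^{dm/2}$. On the other hand,
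$$g(m/\lambda,1)=\frac{m^m}{m!}(e\lambda)^{-m}\|B^m\|>3^{dm/2}.$$
The maximum is therefore attained at a point $(t,F)$ with $t>0$. Apply Lemma 2 to $(e^{tB})^*\psi$. By (7),
$$0=\partial_t\ln g(t,F)=\operatorname{Re}\langle F,BF\rangle-\lambda.\qquad\square$$

We now recall the cumulants of an even unit vector $F$. Define $\mu\in\Lambda$ by $\langle\mu,b\rangle=\langle F,bF\rangle$. It is even with constant term $1$, so $\mu=e^\kappa$ for an even $\kappa$ without constant term. The cumulant of even order $k$ is the $k$-linear form
$$\kappa_k(v_1,\ldots,v_k):=\langle\kappa,v_1\cdots v_k\rangle.$$
Expanding the exponential gives
$$\langle F,v_1\cdots v_kF\rangle=\sum_{\mathcal P\in\mathcal E(k)}\operatorname{sgn}(\mathcal P)\prod_{I\in\mathcal P}\kappa_{|I|}(v_I),\tag{9}$$
where $\operatorname{sgn}(\mathcal P)$ is the sign of the permutation that lists the blocks one after another.

LEMMA 4. *If $F$ is clustering and has degree at most $D$, then all flattenings of $\kappa_k$ have norm at most $C(k)$, and $\|\kappa_k\|_2\le C(k)\sqrt D$.*

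PROOF. We use the Appell (Wick) products $b^\circ:=(e^{-\kappa})^*b$. They have the same parity as $b$ and satisfy
$$\langle F,b^\circ F\rangle=\langle1,b\rangle,\qquad \partial_Q(b^\circ)=(\partial_Qb)^\circ.$$
We claim that for $b$ homogeneous of degree $j$,
$$\|b^\circ F\|^2+\|(b^\circ)^*F\|^2\le C(j)\|b\|^2.\tag{10}$$
This is trivial for $j=0$. For $j\ge1$, apply (6) to $b^\circ$, then the induction hypothesis to each $\partial_Qb$, and finally (5).

The element $(v_1\cdots v_j)^\circ$ is a sum over families of disjoint nonempty even blocks $I\subset\{1,\ldots,j\}$. Each term is $\prod_I(-\kappa_{|I|}(v_I))$ times the product of the remaining vectors, with the sign of the rearrangement. Combining this with (9), we obtain for $0<j<k$
$$\langle F,(v_1\cdots v_j)^\circ(v_{j+1}\cdots v_k)^\circ F\rangle={\sum_{\mathcal P}}'\operatorname{sgn}(\mathcal P)\prod_{I\in\mathcal P}\kappa_{|I|}(v_I).\tag{11}$$
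Here the sum runs over those $\mathcal P\in\mathcal E(k)$ all of whose blocks meet both $\{1,\ldots,j\}$ and $\{j+1,\ldots,k\}$. Indeed, a partition with $r\ge1$ blocks lying on one side receives the coefficient $(1-1)^r=0$.

The product map $V^{\otimes j}\to\Lambda$ has norm at most $\sqrt{j!}$. By (10) and the Cauchy–Schwarz inequality, the left side of (11) therefore defines a bilinear form of norm at most $C(k)$ on $V^{\otimes j}\times V^{\otimes(k-j)}$. On the right side, the one-block term is a flattening of $\kappa_k$. Every other term is a tensor product of flattenings of lower cumulants. The first assertion follows by induction on $k$ and antisymmetry.

For $j=1$, only the one-block term occurs in (11), so
$$\kappa_k(e_i,v_2,\ldots,v_k)=\langle e_i^*F,(v_2\cdots v_k)^\circ F\rangle.$$
By (10), $\|\kappa_k(e_i,\cdot)\|_2\le C(k)\|e_i^*F\|$. Square, sum over $i$ and use (5). □

**4. Functionals with prescribed correlations.** Let $\gamma_i$ act on $\Lambda(\mathbb C^n)$ as $e_i+e_i^*$. The map $X\mapsto X1$ sends $\gamma_Q$ to $e_Q$. It identifies $L_2(\mathcal C_n,\tau)$ with $\Lambda(\mathbb C^n)$, and this action with left multiplication.

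We use the theorem of Carlen and Lieb [3]: if $P_\rho\gamma_Q:=\rho^{|Q|}\gamma_Q$, then
$$\|P_\rho X\|_q\le\|X\|_p\qquad\text{for }1<p\le q<\infty,\quad 0\le\rho\le\sqrt{(p-1)/(q-1)}.\tag{12}$$
In particular, $\|X\|_q\le(q-1)^{D/2}\|X\|_2$ if $q\ge2$ and $X$ has degree at most $D$.

In this section $d$ and $p\ge2$ are fixed. For $\psi=\sum\psi_Qe_Q$ we put
$$|||\psi|||^2:=\sum_Q(1+|Q|/p)^{2d}|\psi_Q|^2.$$

LEMMA 5. *If $X\in\mathcal C_n$ is homogeneous of degree $d$, then $\|X\psi\|\le C(d)\|X\|_p\,|||\psi|||$.*

PROOF. Write $\psi=\sum_{j\ge0}\psi_j$, where $\psi_0$ contains the degrees up to $p$ and $\psi_j$ those in $(2^{j-1}p,2^jp]$. Regard $\psi_j$ as an element of $\mathcal C_n$. Let $q=2^{j+1}p$ and $1/q+1/r=1/2$, so that $r-1\le1+8/q$. Hölder's inequality and (12) give
$$\|X\psi_j\|_2\le\|X\|_q\|\psi_j\|_r\le 2^{(j+2)d/2}e^2\|X\|_p\|\psi_j\|_2.$$
Since $\|\psi_j\|_2\le2^{-(j-1)d}|||\psi|||$, we may sum over $j$. □

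LEMMA 6. *If $K\in\mathcal C_n$ is self-adjoint and has degree at most $d$, then*
$$|||e^{\mathrm iK}1|||\le C(d)(1+\|K\|_2^2/p)^d.$$

PROOF. Write $K=\sum k_Q\gamma_Q$ and $e^{\mathrm iK}=\sum u_Q\gamma_Q$. For $x\in[-1,1]^n$, let $K(x)$ be obtained from $K$ by replacing $\gamma_i$ with $x_i\gamma_i$. Fix a set $Z$ with $1\le|Z|=m\le2d$, and put $x_i=1$ for $i\notin Z$. Changes of signs of the generators are automorphisms, so
$$\sum_{Q\supset Z}u_Q\gamma_Q=2^{-m}\int_{[-1,1]^Z}\frac{\partial^m}{\partial x_Z}e^{\mathrm iK(x)}\,dx_Z.$$
By Duhamel's formula and Hölder's inequality, the $L_2$-norm of the integrand is at most
$$\sum_{\{Z_1,\ldots,Z_r\}}\prod_{l\le r}\Big\|\frac{\partial^{|Z_l|}K}{\partial x_{Z_l}}\Big\|_{2r},$$
where the sum is over partitions of $Z$. By (12), each factor is at most $C(d)\sigma(Z_l)$, where $\sigma(Y)^2=\sum_{Q\supset Y}|k_Q|^2$. Since $\sum_Y\sigma(Y)^2\le2^d\|K\|_2^2$, squaring and summing over $Z$ gives
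$$\sum_Q\binom{|Q|}m|u_Q|^2\le C(d)(1+\|K\|_2^2)^m.$$
It remains to note that $(1+|Q|/p)^{2d}\le C(d)\sum_{m=0}^{2d}p^{-m}\binom{|Q|}m$. □

The vectors in the next lemma adapt the variational states that Hastings and O'Donnell [8] introduced for the SYK model (see also [9]). For general coefficients we cannot control the higher-order terms of these states directly, so we remove them by a Fourier cutoff.

LEMMA 7. *Let $h$ be a $p$-admissible tensor of even order $k\le d$, and let $m\ge1$ be an integer. There are even unit vectors $\psi_\theta\in\Lambda(\mathbb C^{kn})$, $\theta\in\mathbb R$, and a complex measure $\nu$ such that $\int|||\psi_\theta|||\,d|\nu|\le C(d)m^{k/2}$ and*
$$\int\langle\psi_\theta,\gamma^{(1)}_{i_1}\cdots\gamma^{(k)}_{i_k}\psi_\theta\rangle\,d\nu(\theta)=h_{\mathbf i}+r_{\mathbf i},\qquad\|r\|_2\le e^{-m}\sqrt p.$$

PROOF. The operator $K:=\mathrm i^{k/2}\sum h_{\mathbf i}\gamma^{(1)}_{i_1}\cdots\gamma^{(k)}_{i_k}$ is self-adjoint, with $\|K\|_2^2\le p$. Hence $\mathcal DX:=KX-XK$ is a self-adjoint operator on $L_2(\mathcal C_{kn})$.

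An even monomial commutes with $\gamma_Q$ if they share an even number of generators, and anticommutes with it otherwise. So, as an operator on $\Lambda$,
$$\mathcal D=2\,\mathrm i^{k/2}\sum_{|J|\text{ odd}}\pm\sum_{\mathbf i}h_{\mathbf i}\Big(\prod_{l\notin J}e^{(l)}_{i_l}\Big)\Big(\prod_{l\in J}e^{(l)}_{i_l}\Big)^*.$$
Let $X$ have degree at most $D$, and test each term against a vector of degree at most $D+k$. The bound on the $J$-flattening of $h$ and (5) give
$$\|\mathcal DX\|_2\le2^k(D+k)^{k/2}\|X\|_2.\tag{13}$$

Put $Y_{\mathbf i}=\gamma^{(2)}_{i_2}\cdots\gamma^{(k)}_{i_k}$. Then $\mathcal D\gamma^{(1)}_{i_1}=-2\,\mathrm i^{k/2}\sum_{i_2,\ldots,i_k}h_{\mathbf i}Y_{\mathbf i}$. Consequently
$$\mathrm i\,\tau(Y_{\mathbf i}\,\mathcal D\gamma^{(1)}_{i_1})=\zeta h_{\mathbf i},\qquad\sum_i\|\mathcal D\gamma^{(1)}_i\|_2^2\le4p,\tag{14}$$
where $\zeta$ depends only on $k$ and $|\zeta|=2$. The degree of $\mathcal D^j\gamma_i^{(1)}$ is at most $kj$ for $j\ge1$. By (13), for $R=C(k)m^{k/2}\ge1$ with a large enough constant,
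$$\|\mathcal D^{m+1}\gamma^{(1)}_i\|_2\le(R/e)^m\|\mathcal D\gamma^{(1)}_i\|_2.\tag{15}$$

The operators $\eta_i=\mathrm i(e^{(1)}_i-e^{(1)*}_i)$ are Majorana operators that anticommute with every $\gamma^{(l)}_j$. Let $\pi$ be the representation of $\mathcal C_{kn}$ that sends $\gamma^{(1)}_i$ to $\eta_i$ and acts as before on the other generators. Since $\pi(\gamma_Q)1$ is a unimodular multiple of $e_Q$, the map $X\mapsto\pi(X)1$ is an $L_2$-isometry, and $|||\pi(X)1|||=|||X1|||$.

Put $U=e^{\mathrm i\theta K}$ and $\psi_\theta:=\pi(U)1$. By Lemma 6, $|||\psi_\theta|||\le C(d)(1+\theta^2)^d$. The operator $\gamma^{(1)}_{i_1}$ anticommutes with $Y_{\mathbf i}$, commutes with the even operator $\pi(U)$, and satisfies $\gamma^{(1)}_{i_1}1=-\mathrm i\,\eta_{i_1}1$. Therefore $\gamma^{(1)}_{i_1}Y_{\mathbf i}\psi_\theta=\mathrm i\,\pi(Y_{\mathbf i}U\gamma^{(1)}_{i_1})1$, and
$$\langle\psi_\theta,\gamma^{(1)}_{i_1}Y_{\mathbf i}\psi_\theta\rangle=\mathrm i\,\tau(U^*Y_{\mathbf i}U\gamma^{(1)}_{i_1})=\mathrm i\,\tau(Y_{\mathbf i}\,e^{\mathrm i\theta\mathcal D}\gamma^{(1)}_{i_1}).\tag{16}$$

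Fix a smooth compactly supported $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$. Define $\nu$ by
$$\int e^{\mathrm i\theta x}\,d\nu(\theta)=\zeta^{-1}x\chi(x/R).$$
Its density is $\zeta^{-1}R^2f(R\theta)$ for a fixed Schwartz function $f$. Hence $\int|||\psi_\theta|||\,d|\nu|\le C(d)R$. By (14) and (16),
$$r_{\mathbf i}=\mathrm i\,\zeta^{-1}\tau\big(Y_{\mathbf i}\,(\chi(\mathcal D/R)-1)\mathcal D\gamma^{(1)}_{i_1}\big).$$
Since $|\chi(x)-1|\le|x|^m$, Bessel's inequality, (15) and (14) give
$$\|r\|_2^2\le\tfrac14R^{-2m}\sum_i\|\mathcal D^{m+1}\gamma^{(1)}_i\|_2^2\le e^{-2m}p.\qquad\square$$

**5. Proofs.**

PROOF OF THEOREM 2. Let $B=\sum a_{\mathbf i}e_{i_1}\cdots e_{i_d}$. By (9) and Lemma 4, every clustering vector $F$ of degree at most $dm$ satisfies $|\langle F,BF\rangle|\le C(d)N_m(A)$. Now use Lemma 3. □

To pass from exterior products to Clifford products, we write time-ordered traces as Gram determinants. This is a standard device in constructive field theory (cf. [5]). We combine it with the dyadic decomposition used for the Rademacher–Menshov inequality.

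Fix an integer $j_1$, and order $\{0,1\}^{j_1}$ lexicographically. Let $E$ be a Hilbert space with an orthonormal basis $(f_\sigma)$ indexed by the binary words of lengths $1,\ldots,j_1$. For $s\in\{0,1\}^{j_1}$ put
$$u_j(s)=f_{s_1\ldots s_j},\qquad v_j(s)=(2s_j-1)f_{s_1\ldots s_{j-1}(1-s_j)},$$
and let $u=\sum_ju_j$ and $v=\sum_jv_j$. Only the first digit in which $s$ and $t$ differ contributes to $\langle v(t),u(s)\rangle$, so
$$\langle v(t),u(s)\rangle=\operatorname{sgn}(t-s).\tag{17}$$

Let $V=E\otimes\mathbb C^{dn}$. For $x\in E$ put
$$B(x):=\sum_{\mathbf i}a_{\mathbf i}(x\otimes e^{(1)}_{i_1})\cdots(x\otimes e^{(d)}_{i_d})\in\Lambda(V).$$
Finally, let $B_u=\mathbf EB(u(s))$ and $B_v=\mathbf EB(v(s))$, where $s$ is uniformly distributed.

LEMMA 8. *For even $d$ and $m\ge1$,*
$$\|S\|_{2m}^{2m}\le2^{dm}\limsup_{j_1\to\infty}\|B_u^m\|\,\|B_v^m\|.$$

PROOF. Adjoin new generators $\tilde\gamma^{(l)}_i$, and put
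$$z^{(l)}_i=\tfrac12(\gamma^{(l)}_i+\mathrm i\tilde\gamma^{(l)}_i),\qquad T=\mathrm i^{d/2}\sum_{\mathbf i}a_{\mathbf i}z^{(1)}_{i_1}\cdots z^{(d)}_{i_d}.$$
The conditional expectation of $T+T^*$ onto the original algebra is $2^{1-d}\mathrm i^{d/2}S$. Thus $\|S\|_{2m}\le2^{d-1}\|T+T^*\|_{2m}$.

By Wick's formula, the trace of a product $y_1\cdots y_{2r}$ of linear combinations of generators is the Pfaffian of $(\tau(y_ay_b))_{a<b}$. The only nonzero pairings here are $\tau(z^*z)=\tau(zz^*)=\frac12$ for $z=z_i^{(l)}$. So only words with $m$ factors $T$ and $m$ factors $T^*$ contribute to $\tau((T+T^*)^{2m})$.

Assign distinct times $s_1,\ldots,s_m$ to the factors $T$ and $t_1,\ldots,t_m$ to the factors $T^*$. Arrange the factors by decreasing time. Since $d$ is even, any permutation of the factors is an even permutation of the letters $z,z^*$. We may therefore evaluate the Pfaffian with all factors $T^*$ on the left, provided that each pair whose order was reversed receives a minus sign. A pair of matching letters at times $t_b$ and $s_a$ then has the value $\frac12\operatorname{sgn}(t_b-s_a)$.

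The inner product of two exterior products of vectors is their Gram determinant. So, by (17), the trace of the word equals
$$2^{-dm}\Big\langle\prod_{b\le m}B(v(t_b)),\prod_{a\le m}B(u(s_a))\Big\rangle.\tag{18}$$

Now choose the times independently and uniformly. Conditionally on there being no ties, all $\binom{2m}m$ words are equally likely. The probability of a tie tends to $0$ as $j_1\to\infty$. Moreover, (18) depends only on the numbers $\operatorname{sgn}(t_b-s_a)$, so it is bounded uniformly in $j_1$. Hence
$$\tau((T+T^*)^{2m})=\binom{2m}m2^{-dm}\lim_{j_1\to\infty}\langle B_v^m,B_u^m\rangle,$$
and the lemma follows from $\binom{2m}m\le4^m$. □

PROOF OF THEOREM 1. Write $N=N_p(A)$, $M=M_p(A)$ and $\ell=\ell_p(A)$.

*The upper bound.* Let $m=\lceil p/2\rceil\le p$, and let $w$ be either $u$ or $v$. By Lemmas 8 and 3, it is enough to show that
$$|\langle F,B_wF\rangle|\le C(d)\ell^{d/2}N\tag{19}$$
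for all large $j_1$ and every clustering vector $F\in\Lambda(V)$ of degree at most $dm$.

For $x_1,\ldots,x_d\in E$ and a block $I$ of even size, define the tensor
$$h_I(i_I):=\kappa_{|I|}\big((x_l\otimes e^{(l)}_{i_l})_{l\in I}\big).$$
Put
$$\Theta(x_1,\ldots,x_d):=\sum_{\mathcal P\in\mathcal E(d)}\operatorname{sgn}(\mathcal P)\,A[(h_I)_{I\in\mathcal P}].$$
This is a $d$-linear form on $E$, and $\langle F,B(x)F\rangle=\Theta(x,\ldots,x)$ by (9).

If the $x_l$ are unit vectors, then $h_I$ is a restriction of $\kappa_{|I|}$. By Lemma 4, its flattenings have norm at most $C(d)$ and $\|h_I\|_2\le C(d)\sqrt p$. Therefore
$$|\Theta(x_1,\ldots,x_d)|\le C(d)N\prod_l\|x_l\|.\tag{20}$$

Next take $x_l=w_{k_l}(s)$, and let $j=\max_lk_l$. Up to sign, $w_j(s)$ is uniformly distributed over $2^j$ orthonormal vectors. If $I$ contains an index $l$ with $k_l=j$, it follows that
$$\mathbf E\|h_I\|_2^2\le2^{-j}\|\kappa_{|I|}\|_2^2\le C(d)2^{-j}p.$$
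Every partition has such a block. Using the pointwise bound $C(d)\sqrt p$ for its other blocks, we get
$$\mathbf E|\Theta(w_{k_1}(s),\ldots,w_{k_d}(s))|\le C(d)2^{-j/2}M.\tag{21}$$

Let $j_0=\lceil6\ell\rceil$, and expand $\Theta(w,\ldots,w)$ over $(k_1,\ldots,k_d)$. The terms with $\max k_l\le j_0$ sum to $\Theta(x,\ldots,x)$, where $x=\sum_{j\le j_0}w_j$ has norm $\sqrt{j_0}$. By (20) and (21),
$$|\langle F,B_wF\rangle|\le C(d)\Big(j_0^{d/2}N+M\sum_{j>j_0}j^{d-1}2^{-j/2}\Big)\le C(d)\big(j_0^{d/2}N+2^{-j_0/4}M\big).$$
Since $2^{-j_0/4}M\le e^{-\ell}M\le N$, this proves (19).

*The lower bound.* Choose $\mathcal P\in\mathcal E(d)$ and $p$-admissible tensors $h_I$ with $A[(h_I)]=N$. For an integer $m$ to be chosen, apply Lemma 7 to each $h_I$ and the families $\gamma^{(l)}$, $l\in I$. We obtain vectors $\psi^I_\theta$, measures $\nu_I$ and errors $r_I$.

Let $\psi=\prod_I\psi^I_{\theta_I}$. Its factors are even and involve disjoint variables. Hence $\|\psi\|=1$ and $|||\psi|||\le\prod_I|||\psi^I_{\theta_I}|||$. Moreover, the expectation in $\psi$ of each monomial of $S$ factorizes over the blocks. Thus
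$$\int\langle\psi,S\psi\rangle\prod_Id\nu_I(\theta_I)=\operatorname{sgn}(\mathcal P)\,A[(h_I+r_I)].$$
By Lemmas 5 and 7, the left side has modulus at most $C(d)m^{d/2}\|S\|_p$. Since $\|h_I\|_2\le\sqrt p$ and $\|r_I\|_2\le e^{-m}\sqrt p$, the right side has modulus at least $N-C(d)e^{-m}M$. This is at least $N/2$ for some $m\le C(d)\ell$, which gives the lower bound in (4). □

PROOF OF COROLLARY 1. We have $(1+\ln y)^{d/2}\le C(d)y$ for $y\ge1$. With $y=M_p(A)/N_p(A)$, Theorem 1 gives $\|S\|_p\le C_1M_p(A)$, where $C_1=C(d)$. Take
$$p=\min_{\mathcal P\in\mathcal E(d)}\Big(\frac t{eC_1\|A\|_{\mathcal P}}\Big)^{2/|\mathcal P|}.$$
If $p\ge2$, then $e\|S\|_p\le t$, and Chebyshev's inequality gives $\tau(\mathbf 1_{\{|S|\ge t\}})\le e^{-p}$. If $p<2$, the bound $e^{2-p}$ is trivial. □

PROOF OF COROLLARY 2. The functional $\tau$ is the normalized trace on $\Lambda(\mathbb C^{dn})$, a space of dimension $2^{dn}$. Hence $\|S\|_n\le\|S\|_\infty\le2^d\|S\|_n$. Apply (3) and (4) with $p=n$. □

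We finish with the standard reductions mentioned in Sections 1 and 2.

LEMMA 9. *Let $2\le p\le\infty$.*

(i) *Suppose that $X=\sum_{k=0}^d(H_k+\mathrm iH_k')$, where $H_k,H_k'$ are chaoses of order $k$ with real coefficients. Then $\|X\|_p\sim_d\max_k\max(\|H_k\|_p,\|H_k'\|_p)$.*

(ii) *If $A$ is antisymmetric, then $\|H\|_p\sim_d\|S\|_p$.*

(iii) *If $d$ is odd, then $S\gamma_1^{(d+1)}$ is a decoupled chaos of even order with the same $p$-norm as $S$.*

PROOF. (i) By (12), the polynomial $\rho\mapsto P_\rho X$ is bounded in norm by $\|X\|_p$ on $[0,1]$; for $p=\infty$ pass to the limit. So its coefficients $H_k+\mathrm iH_k'$ have norm at most $C(d)\|X\|_p$. Their adjoints are $\pm(H_k-\mathrm iH_k')$, which bounds $H_k$ and $H_k'$. The converse is the triangle inequality.

(ii) For signs $\varepsilon_l$, the map $\gamma_i\mapsto d^{-1/2}\sum_l\varepsilon_l\gamma^{(l)}_i$ defines a trace-preserving embedding. Multiply the image of $H$ by $\varepsilon_1\cdots\varepsilon_d$ and average over the signs. The result is $d!\,d^{-d/2}S$.

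Conversely, take a random map $\sigma:\{1,\ldots,n\}\to\{1,\ldots,d\}$. Identify the algebra generated by the operators $\gamma_i^{(\sigma(i))}$ with $\mathcal C_n$. The conditional expectations of $S$ onto these algebras have average $d^{-d}H$.

(iii) The operator $\gamma_1^{(d+1)}$ is unitary. □

## REFERENCES

[1] ADAMCZAK, R. and LATAŁA, R. (2012). Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails. *Ann. Inst. Henri Poincaré Probab. Stat.* **48** 1103–1136.

[2] BRAVYI, S., GOSSET, D., KÖNIG, R. and TEMME, K. (2019). Approximation algorithms for quantum many-body problems. *J. Math. Phys.* **60** 032203.

[3] CARLEN, E. A. and LIEB, E. H. (1993). Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities. *Comm. Math. Phys.* **155** 27–46.

[4] CHRISTIANSEN, M. R. (2024). Hilbert–Schmidt estimates for fermionic 2-body operators. *Comm. Math. Phys.* **405**.

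[5] DE SIQUEIRA PEDRA, W. and SALMHOFER, M. (2008). Determinant bounds and the Matsubara UV problem of many-fermion systems. *Comm. Math. Phys.* **282** 797–818.

[6] FENG, R., TIAN, G. and WEI, D. (2019). Spectrum of SYK model. *Peking Math. J.* **2** 41–70.

[7] HALDAR, A., TAVAKOL, O. and SCAFFIDI, T. (2021). Variational wave functions for Sachdev–Ye–Kitaev models. *Phys. Rev. Research* **3** 023020.

[8] HASTINGS, M. B. and O'DONNELL, R. (2022). Optimizing strongly interacting fermionic Hamiltonians. In *Proc. 54th ACM Symposium on Theory of Computing* 776–789.

[9] HERASYMENKO, Y., STROEKS, M., HELSEN, J. and TERHAL, B. (2023). Optimizing sparse fermionic Hamiltonians. *Quantum* **7** 1081.

[10] HITCZENKO, P. (1993). Domination inequality for martingale transforms of a Rademacher sequence. *Israel J. Math.* **84** 161–178.

[11] LATAŁA, R. (2006). Estimates of moments and tails of Gaussian chaoses. *Ann. Probab.* **34** 2315–2331.

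[12] LEHEC, J. (2011). Moments of the Gaussian chaos. In *Séminaire de Probabilités XLIII*. Springer, Berlin. arXiv:1011.2139.

[13] LIEB, E. H. (1973). The classical limit of quantum spin systems. *Comm. Math. Phys.* **31** 327–340.

[14] LUMER, G. and PHILLIPS, R. S. (1961). Dissipative operators in a Banach space. *Pacific J. Math.* **11** 679–698.

[15] ROTHAUS, O. S. (1981). Logarithmic Sobolev inequalities and the spectrum of Schrödinger operators. *J. Funct. Anal.* **42** 110–120.
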